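\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\agm}{agm}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\SPHA}{\texttt{SPHA}}
\newcommand{\F}{\mathcal F}
\newcommand{\dx}{\Delta\mathbf{x}}
\newcommand{\head}[1]{\medskip\noindent\textit{#1} \textemdash~}

\begin{document}

\title{THE EXACT MINIMAL EXTENT OF EVENTS,\\ THE ARITHMETIC-GEOMETRIC MEAN,\\ AND THE ZERO POINT ENERGY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ahluwalia-Khalilova has argued that the stabilized Poincar\'e-Heisenberg algebra (\SPHA) gives events a minimal spatio-temporal extent. The bounds behind that argument depend on the state, and they vanish in every rotationally invariant one. Here I determine the optimal state-independent bound. For all values of the three parameters of the \SPHA, in all states, and for all $\tau>0$,
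\[
(\dx)^2+\tau\,c^2(\Delta t)^2\ \ge\ \big[\agm(1,\sqrt{1+\tau})^2-1\big]\,\ell_U^2 ,
\]
where $\agm$ is the arithmetic-geometric mean. This holds in every irreducible unitary representation with a non-zero Heisenberg generator, apart from one explicit family of scalar representations, in which it fails. Equality is attained for all values of the parameters, and also in Snyder's original spacetime. It follows that a sharp time costs an exponentially large spatial extent. When the \SPHA\ is $so(2,4)$, the same method gives in closed form the least zero point energy that an isotropic oscillator can have in any non-trivial irreducible unitary representation.
\end{abstract}

\section{Two problems and a mean}

Snyder \cite{Snyder} and Yang \cite{Yang} showed that spacetime coordinates may fail to commute without any loss of Lorentz covariance. Vilela Mendes \cite{VM94} arrived at Yang's algebra by asking for stability under perturbations of the structure constants. The general stable form, the \SPHA, contains a short length $\ell_U$, a long length $\ell_C$, and a dimensionless constant $\beta$ \cite{KL,CO}.

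Ahluwalia-Khalilova \cite{AK} drew two conclusions from this algebra. The first is that events have a minimal extent. It rests on the relations
\begin{equation}
\Delta x\,\Delta y\ge\frac{\ell_U^2}{2}\,|\langle J_z\rangle|,\qquad
\Delta x\,\Delta t\ge\frac{\ell_U^2}{2c}\,|\langle K_x\rangle| .
\label{old}
\end{equation}
Both right hand sides vanish in a rotationally invariant state. Accordingly, Ref.~\cite{AK} exempts scalars, and states with $\langle J_z\rangle=0$, from its conclusion. The first problem is to decide whether there is a minimal extent that no state escapes, and to find its value.

The second conclusion, offered there as a heuristic one, is that the zero point energy of an oscillator falls back to zero at high frequency. The second problem is to find what the algebra implies for this energy without approximation.

Both answers involve Gauss's arithmetic-geometric mean, which is given by
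\begin{equation}
\frac{\pi}{\agm(A,B)}=\int_{-\pi/2}^{\pi/2}\frac{d\theta}{\sqrt{A^2\cos^2\theta+B^2\sin^2\theta}} .
\label{gauss}
\end{equation}
It enters through the function
\begin{equation}
\lambda(\tau)=\agm(1,\sqrt{1+\tau})^2-1,\qquad \sqrt{1+\tau}-1\le\lambda(\tau)\le\frac{\tau}{2}.
\label{lambda}
\end{equation}
The two estimates hold because $\agm$ lies between the geometric and the quadratic mean. Write $(\dx)^2=(\Delta X_1)^2+(\Delta X_2)^2+(\Delta X_3)^2$ and $c\,\Delta t=\Delta X_0$. The case $\tau=1$ of Theorem~\ref{main} below is the optimal bound
\begin{equation}
(\dx)^2+c^2(\Delta t)^2\ \ge\ \Big(\frac{8\pi^3}{\Gamma(1/4)^4}-1\Big)\ell_U^2=0.4355\ldots\,\ell_U^2 .
\label{headline}
\end{equation}

\subsection{What is already known?}

The sum of the four variances is the measure of localization used by Doplicher, Fredenhagen and Roberts \cite{DFR}. They found its minimum in their own model. There the commutators of the coordinates are central, and the problem reduces to a canonical oscillator. No such reduction is available for the \SPHA.

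For Snyder's spacetime, Toller \cite{Toller} derived lower bounds on the dispersions of the coordinates under a positive energy condition, and Livine and Oriti \cite{LO} described points by coherent states. For Yang's algebra, Meljanac and Mignemi \cite{MM} treated the uncertainty relations and the oscillator heuristically, in one dimension and at leading order. For the signs adopted here they found no minimal length in that setting. Manta and Steinacker \cite{MS} have used the ladder representation of $so(2,4)$, which is the extremal one below, as a model of quantum spacetime.

Optimal state-independent bounds are known for the invariant sum of variances in an irreducible representation of a compact semisimple algebra \cite{compact}. For sums of products of standard deviations in a fixed discrete series of $su(1,1)$, a criterion for the commutator bound to be optimal was found recently \cite{HYJ}. The present problem differs from both. The sum is not invariant, it mixes compact and non-compact generators, and it is minimized over representations as well as states. I know of no earlier statement of Theorem~\ref{main} or Theorem~\ref{zpe}. The tools in the proofs are mostly classical, and they are credited where they appear.

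\section{Introducing a principle of comparison}

The guiding idea is that a well localized state is almost invariant, up to a phase, under the transformations which the coordinates generate. If all overlaps $\langle\chi,U(g)\chi\rangle$ decay quickly, no state can be almost invariant. The lemma below makes this quantitative without losing any constant. It combines the diamagnetic inequality \cite{Simon} with the spectral radius argument of Cowling, Haagerup and Howe \cite{CHH}.

Throughout, representations are unitary and strongly continuous. An element of a Lie algebra is identified with its self-adjoint generator, and sums of squares are sums of quadratic forms. A set of vectors is \emph{total} if its span is dense.

\begin{lemma}\label{compare}
Let $U$ and $V$ be representations of a Lie group, and let $Y_1,\dots,Y_r$ belong to its Lie algebra. Let $\Omega$ be a unit vector of $V$ with $\varphi(g)=\langle\Omega,V(g)\Omega\rangle>0$ for all $g$. Assume that
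\begin{enumerate}
\item[(a)] in $V$, the spectral measure of $\sum_jY_j^2$ in the state $\Omega$ is carried by $[E,\infty)$;
\item[(b)] for some $0<\theta\le1$ and a total set of vectors $\chi$ of $U$, $|\langle\chi,U(g)\chi\rangle|\le C_\chi\,\varphi(g)^\theta$ for all $g$.
\end{enumerate}
Then in $U$, for all real $y_1,\dots,y_r$,
\[
\sum_j(Y_j-y_j)^2\ \ge\ \theta E .
\]
In particular $\sum_j(\Delta Y_j)^2\ge\theta E$ in every state of $U$.
\end{lemma}

\begin{proof}
Put $H_y=\sum_j(Y_j-y_j)^2$. For $\sigma>0$,
\[
e^{-\sigma(Y_j-y_j)^2}=\int_{\mathbb R}\frac{e^{-u^2/4\sigma}}{\sqrt{4\pi\sigma}}\;e^{-iuy_j}\,e^{iuY_j}\,du .
\]
Hence
\[
\Big(\prod_j e^{-\sigma(Y_j-y_j)^2/n}\Big)^{n}=\int U(g)\,d\nu_n(g)
\]
for a complex measure $\nu_n$ on the group. The $y_j$ enter only through phases. Therefore $|\nu_n|\le\mu_n$, where $\mu_n$ is the probability measure obtained for $y=0$. These measures do not depend on the representation. By (b) and Jensen's inequality,
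\[
\Big|\int\langle\chi,U(g)\chi\rangle\,d\nu_n\Big|
\le C_\chi\int\varphi^\theta\,d\mu_n
\le C_\chi\Big(\int\langle\Omega,V(g)\Omega\rangle\,d\mu_n\Big)^{\theta}.
\]
For finitely many non-negative self-adjoint operators with a dense common form domain, the Trotter products converge strongly to the semigroup of the form sum \cite{KM}. Apply this in $U$ on the left and in $V$ on the right. With (a), it gives
\[
\langle\chi,e^{-\sigma H_y}\chi\rangle\le C_\chi\,e^{-\sigma\theta E}\qquad\text{for all }\sigma>0 .
\]
Letting $\sigma\to\infty$ shows that the spectral projection of $H_y$ on $[0,\theta E)$ annihilates $\chi$. The vectors $\chi$ are total, so this projection is zero. The last assertion is the case $y_j=\langle Y_j\rangle$.
\end{proof}

\section{Stabilized Poincar\'e-Heisenberg algebra and its representations}

I use the conventions of Ref.~\cite{AK}, with $\eta_{\mu\nu}=\mathrm{diag}(1,-1,-1,-1)$. The $J_{\mu\nu}$ generate the Lorentz algebra, $X_\mu$ and $P_\mu$ are four-vectors, $\F$ is a scalar, and
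\begin{gather}
[X_\mu,X_\nu]=i\ell_U^2J_{\mu\nu},\qquad
[P_\mu,P_\nu]=i\frac{\hbar^2}{\ell_C^2}J_{\mu\nu},\qquad
[P_\mu,X_\nu]=i\hbar(\eta_{\mu\nu}\F+\beta J_{\mu\nu}),\nonumber\\
[P_\mu,\F]=i\Big(\frac{\hbar}{\ell_C^2}X_\mu-\beta P_\mu\Big),\qquad
[X_\mu,\F]=i\Big(\beta X_\mu-\frac{\ell_U^2}{\hbar}P_\mu\Big).
\label{spha}
\end{gather}
Here $\ell_U>0$, $0<\ell_C\le\infty$ and $\beta\in\mathbb R$.

To identify the algebra \cite{KL,CO}, adjoin to the Minkowski basis $e_\mu$ two vectors $\mathsf x,\mathsf p$ orthogonal to it, with
\[
\eta(\mathsf x,\mathsf x)=-\ell_U^2,\qquad \eta(\mathsf p,\mathsf p)=-\ell_C^{-2},\qquad \eta(\mathsf x,\mathsf p)=-\beta .
\]
Let $M_{AB}=-M_{BA}$ obey
\[
[M_{AB},M_{CD}]=i(\eta_{BC}M_{AD}+\eta_{AD}M_{BC}-\eta_{AC}M_{BD}-\eta_{BD}M_{AC}).
\]
Then $J_{\mu\nu}=M_{\mu\nu}$, $X_\mu=M_{\mu\mathsf x}$, $P_\mu=\hbar M_{\mu\mathsf p}$ and $\F=M_{\mathsf{xp}}$ satisfy Eqs.~(\ref{spha}). Put $e_5=\mathsf x/\ell_U$, so that
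\[
X_\mu=\ell_U M_{\mu5}.
\]
The vector $\mathsf p-\beta\mathsf x/\ell_U^2$ is orthogonal to $e_5$. Its square is $(\beta^2-\beta_c^2)/\ell_U^2$, where $\beta_c=\ell_U/\ell_C$. When this is non-zero, call the normalized vector $e_4$. There are three cases:
\begin{enumerate}
\item[\textemdash] for $|\beta|>\beta_c$ the \SPHA\ is $so(2,4)$;
\item[\textemdash] for $|\beta|<\beta_c$ it is $so(1,5)$, which includes Yang's algebra;
\item[\textemdash] for $|\beta|=\beta_c$ it degenerates to $so(1,4)\ltimes\mathbb R^5$, with $\F$ in the abelian ideal. This includes the limit $\beta=0$, $\ell_C=\infty$ studied by Vilela Mendes \cite{VM00}.
\end{enumerate}

A representation of the \SPHA\ will mean a unitary representation of the corresponding simply connected group.\footnote{Unitarity makes the $X_\mu$ observables. The finite-dimensional boost matrices inserted into Eqs.~(\ref{old}) in Ref.~\cite{AK} are not Hermitian, and are not used here.} Call it \emph{admissible} if it is irreducible and $\F$ is not the zero operator. In the first two cases this excludes only the trivial representation. Call it \emph{exceptional} if $|\beta|<\beta_c$ and it is the scalar complementary series $\mathcal C_\delta$ of $SO_0(1,5)$ with scaling dimension $0<\delta<1$.

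In all three cases the $X_\mu$ and $J_{\mu\nu}$ generate the de Sitter group $D=\Spin(1,4)$. Every $g\in D$ can be written as
\begin{equation}
g=k\,B_t\,k',\qquad k,k'\in\Spin(4),\quad t\ge0 .
\label{cartan}
\end{equation}
Here $\Spin(4)$ rotates $e_1,e_2,e_3,e_5$, and $B_t$ is the boost of rapidity $t$ in the plane of $e_0,e_5$.

\subsection{A common rate of decay}

The three algebras turn out to force the same decay along $D$.

\begin{lemma}\label{decay}
Let $U$ be admissible and not exceptional. Then for some $q\ge0$ and a total set of vectors $\chi$,
\begin{equation}
|\langle\chi,U(kB_tk')\chi\rangle|\le C_\chi(1+t)^q\,e^{-t}.
\label{rate}
\end{equation}
For an exceptional $U=\mathcal C_\delta$ the same holds with $e^{-\delta t}$ in place of $e^{-t}$.
\end{lemma}

For linear groups of higher rank, uniform estimates of this kind are due to Howe, Li and Oh \cite{HLO}. They are quantitative forms of Kazhdan's property (T). The simply connected group of $so(2,4)$ has infinite center, so I give a proof, along their lines, that covers it.

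\begin{proof}
\textit{The case $|\beta|>\beta_c$.} Here $e_0$ and $e_4$ are timelike. Write a vector in the span of $e_0,e_3,e_4,e_5$ as
\[
w=\begin{pmatrix}w^0+w^5&w^3+w^4\\ w^3-w^4&w^0-w^5\end{pmatrix},\qquad \det w=\eta(w,w).
\]
The maps $w\mapsto h_+wh_-^{T}$, with $h_\pm\in SL(2,\mathbb R)$, lift to two commuting copies $S_\pm$ of the universal cover of $SL(2,\mathbb R)$. If $d_t=\mathrm{diag}(e^{t/2},e^{-t/2})$, then
\[
B_t=d_t^+\,d_t^- .
\]
The generators $R_\pm$ of the rotations in $S_\pm$ are, up to signs and order, $M_{04}+M_{35}$ and $M_{04}-M_{35}$. The operators $e^{2\pi iR_\pm}$ and $e^{2\pi iM_{04}}$ represent central elements, so they are scalars. Thus $R_\pm$ and $M_{04}$ have pure point spectrum. The projection on an eigenvalue $r$ of $R_\pm$ is
\begin{equation}
\Pi_\pm=\frac1{2\pi}\int_0^{2\pi}e^{i\theta(R_\pm-r)}\,d\theta .
\label{proj}
\end{equation}

Let $\Xi(h)=\frac1{2\pi}\int_0^{2\pi}|h(\cos\theta,\sin\theta)^T|^{-1}d\theta$ be Harish-Chandra's function on $SL(2,\mathbb R)$, regarded also as a function on $S_\pm$. It is invariant under rotations on both sides. For $t\ge0$ it obeys
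\begin{equation}
\int_{SO(2)}\Xi(h\,\rho\,h')\,d\rho=\Xi(h)\,\Xi(h'),\qquad
e^{-t/2}\le\Xi(d_t)\le C(1+t)e^{-t/2}.
\label{xi}
\end{equation}
I claim that for any two eigenprojections of $R_\pm$,
\begin{equation}
\|A_\pm\|\le\Xi(d_t),\qquad A_\pm=\Pi_\pm\,U(d_t^\pm)\,\Pi'_\pm .
\label{norm}
\end{equation}

Consider $S_+$. The matrices $w$ with vanishing second column form a totally null plane, on which $S_+$ acts by the defining representation. Let $\xi_1,\xi_2$ be its standard basis. Identify the real Lie algebra with bivectors, acting by $(u\wedge v)w=\eta(v,w)u-\eta(u,w)v$. For $j,l\in\{1,2\}$,
\[
[\xi_1\wedge e_j,\ \xi_2\wedge e_l]=\delta_{jl}\,Z,\qquad Z=\xi_1\wedge\xi_2 ,
\]
and all other brackets among these five elements vanish. They form a Heisenberg algebra with two canonical pairs. The group $S_+$ fixes $Z$ and acts on both pairs by the same linear canonical transformation.

By Moore's theorem \cite{Moore}, in a connected group with simple Lie algebra, a vector fixed by a one-parameter subgroup with unbounded adjoint image is fixed by the whole group. So $Z$ annihilates no non-zero vector. Decompose the action of $S_+$ and of the Heisenberg group over the spectrum of $Z$. In almost every fiber $Z$ is a non-zero scalar.

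By the Stone-von Neumann theorem such a fiber is $L^2(\mathbb R^2)\otimes\mathcal H'$, with the Heisenberg group acting on the first factor. Let $W$ be the metaplectic representation of $S_+$ on $L^2(\mathbb R^2)$ \cite{Folland}. Since $(W(h)\otimes1)^{-1}U(h)$ commutes with the Heisenberg group, $U(h)=W(h)\otimes W'(h)$ with $W'(h)$ unitary. Under $W$ the rotations multiply a Hermite function $f$ by a phase, and $d_{\pm t}$ act as the unitary dilations of $\mathbb R^2$ by $e^{t/2}$ and $e^{-t/2}$. Moreover
\[
\Big|\int\overline{f(y)}\;e^{-t/2}f(e^{-t/2}y)\,d^2y\Big|\le\|f\|_1\|f\|_\infty\,e^{-t/2}.
\]
Hence the vectors $v=f\otimes v'$, which are total in the fiber, satisfy $|\langle v,U(h)v\rangle|\le C_v\,\Xi(h)$ for all $h\in S_+$.

By Eq.~(\ref{proj}), $(A_+^*A_+)^n$ is an average, with phases, of products of $2n$ factors $U(d^+_{\pm t})$ separated by independent uniform rotations. The first of Eqs.~(\ref{xi}), together with $\Xi(d_{-t})=\Xi(d_t)$, then gives
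\[
\langle v,(A_+^*A_+)^nv\rangle\le C_v\,\Xi(d_t)^{2n}\qquad\text{for all }n .
\]
So the spectral measure of $A_+^*A_+$ in each $v$ is carried by $[0,\Xi(d_t)^2]$. This proves (\ref{norm}) for $S_+$ in almost every fiber, and hence on the whole space. For $S_-$, use rows in place of columns.

Now let $\chi,\chi'$ be unit joint eigenvectors of $R_+$ and $R_-$, and take the corresponding projections. Since $S_+$ and $S_-$ commute,
\[
|\langle\chi,U(B_t)\chi'\rangle|=|\langle\chi,A_+A_-\chi'\rangle|\le\Xi(d_t)^2\le C^2(1+t)^2e^{-t}.
\]
Each eigenspace of $M_{04}$ is a sum of finite-dimensional multiplets of $\Spin(4)$. Each multiplet has an orthonormal basis of eigenvectors of $M_{35}$, and these are joint eigenvectors of $R_\pm$. For $\chi$ in a multiplet, expand $U(k)^{-1}\chi$ and $U(k')\chi$ in this basis. This gives (\ref{rate}) with $q=2$.

\medskip\noindent
\textit{The case $|\beta|=\beta_c$.} By the Wigner-Mackey classification, $U$ acts on the square integrable sections of a Hilbert bundle over an orbit of $D$ in $\mathbb R^{1,4}$, with a unitary action on the fibers. Since $\F\ne0$, the orbit is not the origin. Write its points as $\kappa=(\kappa^0,\rho\,\mathbf n)$, with $\mathbf n\in S^3$ and $\rho$ a function of $\kappa^0$. The invariant measure is $\rho^2\,d\kappa^0\,d\mathbf n$.

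The sets $O_R=\{|\kappa^0|\le R,\ \rho\ge1/R\}$ are compact and $\Spin(4)$-invariant, and they exhaust the orbit up to a null set. So bounded sections $\chi$ supported in some $O_R$ are dense. For these,
\[
|\langle\chi,U(kB_tk')\chi\rangle|\le\|\chi\|_\infty^2\ \mathrm{vol}(O_R\cap B_tO_R).
\]
On $B_tO_R$ one has $|\kappa^0-\rho\,n^5|\le C_Re^{-t}$. At fixed $\kappa^0$ with $\rho\ge1/R$, this confines $n^5$ to an interval of length at most $2RC_Re^{-t}$. The distribution of $n^5$ on $S^3$ has a bounded density. The volume is therefore $O(e^{-t})$.

\medskip\noindent
\textit{The case $|\beta|<\beta_c$.} Here I use the classification of the irreducible unitary representations of $\Spin(1,5)$ \cite{HT}. A non-trivial one is either tempered, or it is the Langlands quotient labelled by a symmetric traceless tensor of $SO(4)$, of rank $s$, and a scaling dimension $\delta$. The ranges are $0<\delta<2$ for $s=0$, which is $\mathcal C_\delta$, and $1\le\delta<2$ for $s\ge1$. The matrix coefficients of $\Spin(5)$-finite vectors are $O((1+t)^qe^{-\delta t})$, with $\delta=2$ in the tempered case \cite[Ch.~VIII]{Knapp}. Thus $\delta\ge1$ unless $U$ is exceptional.
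\end{proof}

\subsection{The ladder representation}

Lemma~\ref{compare} calls for a reference representation with exactly the decay (\ref{rate}). Let $V$ be the ladder representation of $so(2,4)$ of helicity zero, familiar from the hydrogen atom. I need the following fact about it \cite{MT}. The operator $N=M_{04}$ has eigenvalues $n=1,2,\dots$, and the $n$-th eigenspace is the representation $(\frac{n-1}2,\frac{n-1}2)$ of $\Spin(4)$.

Let $\mathcal S$ be the space of vectors invariant under spatial rotations. It contains one state $\epsilon_n$ from each eigenspace. The Casimir operator of $\Spin(4)$ equals $n^2-1$ on the $n$-th eigenspace, so
\begin{equation}
\sum_{i=1}^3M_{i5}^2=N^2-1\qquad\text{on }\mathcal S .
\label{cas}
\end{equation}
The algebra $so(2,1)$ spanned by $N$, $T=M_{05}$ and $M_{45}$ preserves $\mathcal S$. The spectrum of $N$ shows that it acts there by the discrete series of lowest weight one. This may be realized on holomorphic functions in the unit disc, modulo constants:
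\begin{equation}
\epsilon_n=\frac{z^n}{\sqrt n},\qquad N=z\frac{d}{dz},\qquad T=\frac i2(1-z^2)\frac d{dz}.
\label{disc}
\end{equation}
In particular
\begin{equation}
T\epsilon_n=\tfrac i2\big(\sqrt{n(n-1)}\,\epsilon_{n-1}-\sqrt{n(n+1)}\,\epsilon_{n+1}\big).
\label{jacobi}
\end{equation}

Take $\Omega=\epsilon_1$, which is $\Spin(4)$-invariant. The operator $e^{-itT}$ sends the function $z$ to $(z+\tanh\frac t2)/(1+z\tanh\frac t2)$. The coefficient of $z$ in this function gives
\begin{equation}
\varphi(kB_tk')=\langle\Omega,V(kB_tk')\Omega\rangle=\frac1{\cosh^2(t/2)}\ \ge\ e^{-t}.
\label{phi}
\end{equation}

\begin{lemma}\label{spectrum}
For $\tau>0$ the bottom of the spectrum of $N^2-1+\tau T^2$ on $\mathcal S$ is $\lambda(\tau)$. It is an eigenvalue, and it has a unit eigenvector $\psi_\tau$ that involves only the $\epsilon_n$ with $n$ odd.
\end{lemma}

This operator is a degenerate Lam\'e operator. Spectra of its type go back to Stieltjes and Carlitz \cite{SC}. A direct derivation is short.

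\begin{proof}
By Eq.~(\ref{jacobi}), $T$ is bounded relative to $N$. The form domain of $N^2+\tau T^2$ is thus the domain of $N$, which is compactly embedded in $\mathcal S$. So the spectrum consists of eigenvalues $\mu\ge1$. By Eq.~(\ref{disc}), an eigenvector is a non-constant holomorphic $f$ with
\begin{equation}
Qf''+\tfrac12Q'f'+\mu f=0,\qquad Q(z)=\frac\tau4(1-z^2)^2-z^2 .
\label{ode}
\end{equation}
A constant on the right hand side has been absorbed into $f$, which is possible because $\mu\ne0$.

The zeros of $Q$ are simple. They lie at $\pm z_0$ and $\pm1/z_0$ with $0<z_0<1$, and $Q>0$ on $(-z_0,z_0)$. On that interval set
\[
u(z)=\int_{-z_0}^z\frac{dz'}{\sqrt{Q(z')}},\qquad L=u(z_0).
\]
Equation~(\ref{ode}) becomes $d^2f/du^2=-\mu f$. As $f$ is holomorphic at $\pm z_0$, the derivative $df/du=\sqrt Q\,f'$ vanishes at $u=0$ and $u=L$. Hence $\mu=(j\pi/L)^2$ for an integer $j\ge1$.

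Conversely, take $f=\cos(\pi u/L)$. It is an even entire function of $u$, and also of $L-u$. Now $u^2$ is holomorphic near $-z_0$, and $(L-u)^2$ is holomorphic near $z_0$. So $f$ is holomorphic in a neighborhood of $[-z_0,z_0]$. Equation~(\ref{ode}) has no other singular point in $|z|<1/z_0$, so $f$ extends to that disc. Its Taylor coefficients therefore decay exponentially, and it is an eigenvector with $j=1$. It is odd because $u(-z)=L-u(z)$.

Finally, the substitution $2z/(1-z^2)=\sqrt\tau\sin\theta$ and Eq.~(\ref{gauss}) give
\[
L=\int_{-\pi/2}^{\pi/2}\frac{d\theta}{\sqrt{1+\tau\sin^2\theta}}=\frac{\pi}{\agm(1,\sqrt{1+\tau})} .
\]
Thus $(\pi/L)^2-1=\lambda(\tau)$.
\end{proof}

\section{The minimal extent of an event, and related observations}

\begin{theorem}\label{main}
Fix any $\ell_U>0$, $0<\ell_C\le\infty$ and $\beta\in\mathbb R$.
\begin{enumerate}
\item[(i)] In every admissible representation that is not exceptional, every state satisfies
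\begin{equation}
(\dx)^2+\tau\,c^2(\Delta t)^2\ \ge\ \lambda(\tau)\,\ell_U^2\qquad\text{for all }\tau>0 .
\label{agm}
\end{equation}
\item[(ii)] There is such a representation in which, for each $\tau>0$, some state attains equality.
\item[(iii)] In an exceptional representation $\mathcal C_\delta$, the infimum of the left hand side of (\ref{agm}) lies between $\delta\,\lambda(\tau)\,\ell_U^2$ and $\frac14\delta(3-\delta)\,\tau\,\ell_U^2$. It is therefore positive, but it violates (\ref{agm}) for small $\tau$, and it tends to zero as $\delta\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Apply Lemma~\ref{compare} to the group $D$, with the generators $M_{15}$, $M_{25}$, $M_{35}$, $\sqrt\tau M_{05}$, and with $V$ and $\Omega$ as above. In $V$ the sum of their squares commutes with spatial rotations, so $\mathcal S$ reduces it. By Eq.~(\ref{cas}) it equals $N^2-1+\tau T^2$ there. Lemma~\ref{spectrum} gives hypothesis (a) with $E=\lambda(\tau)$. Lemma~\ref{decay} and Eq.~(\ref{phi}) give hypothesis (b) for every $\theta<1$. Let $\theta\to1$.

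\medskip\noindent
(ii) In $\psi_\tau$ the means $\langle M_{i5}\rangle$ vanish by rotational invariance, and $\langle T\rangle=0$ because only odd $n$ occur. So $\psi_\tau$ gives equality. For $|\beta|>\beta_c$ one may thus take $U=V$.

For the other two cases, let $V_1$ be the representation of $D$ generated by $\Omega$. By Eq.~(\ref{jacobi}) the vectors $T^j\Omega$ span a dense subspace of $\mathcal S$, so $V_1$ contains all the $\psi_\tau$. It suffices to find a copy of $V_1$ inside $U$. A cyclic representation is determined by the matrix coefficient of its cyclic vector. The function $\varphi=\cosh^{-2}(t/2)$ is the unique solution of
\[
\varphi''+3\coth t\,\varphi'=-2\varphi
\]
that is smooth at $t=0$ with $\varphi(0)=1$. This is the radial form of the Casimir equation of $D$. Hence any smooth $\Spin(4)$-invariant unit vector $\Omega'$ with
\begin{equation}
(M_{01}^2+M_{02}^2+M_{03}^2+M_{05}^2)\,\Omega'=2\,\Omega'
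\label{two}
\end{equation}
generates a copy of $V_1$.

For $|\beta|=\beta_c$, take the scalar functions on the one-sheeted hyperboloid $\kappa=(\sinh r,\mathbf n\cosh r)$, with measure $\cosh^3r\,dr\,d\mathbf n$. On functions of $r$ alone the operator in (\ref{two}) is $-\partial_r^2-3\tanh r\,\partial_r$. The function $\cosh^{-2}r$ solves (\ref{two}). It and all its derivatives along the generators of $D$ are $O(\cosh^{-2}r)$, and hence square integrable.\footnote{This vector belongs to the known discrete spectrum of the hyperboloid \cite{Strichartz}.}

For $|\beta|<\beta_c$, I use a theorem of Speh and Venkataramana \cite{SV}. For $0<\delta<3/2$, the restriction of $\mathcal C_\delta$ to $D$ contains, as a direct summand, the scalar complementary series of $D$ with the same $\delta$. The $\Spin(4)$-invariant unit vector $\Omega_\delta$ of that summand obeys (\ref{two}) with $\delta(3-\delta)$ in place of $2$. Take $U=\mathcal C_1$, which is not exceptional.

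\medskip\noindent
(iii) The lower bound follows as in (i), with $\theta\to\delta$. For the upper bound use $\Omega_\delta$. It is annihilated by the $X_i$. By $\Spin(4)$ invariance, the four generators in (\ref{two}) have zero means and equal variances in it. So $c^2(\Delta t)^2=\frac14\delta(3-\delta)\ell_U^2$. For $\delta<1$ this coefficient is below $\frac12$, whereas $\lambda(\tau)/\tau\to\frac12$ as $\tau\to0$, by Eq.~(\ref{lambda}).
\end{proof}

The proof of (i) gives an operator inequality for each choice of the constants $y_j$. Relation (\ref{agm}) therefore holds for mixed states, and for direct sums and direct integrals of the representations in (i). It holds in every inertial frame, since Lorentz transformations act unitarily. The following consequences and questions arise.

\begin{enumerate}

\item \textit{The exact trade-off between space and time} \textemdash~
Evaluate the difference of the two sides of (\ref{agm}), with weight $\tau'$, in the fixed state $\psi_\tau$. It is non-negative, and it vanishes at $\tau'=\tau$. So its derivative vanishes there too. In $\psi_\tau$, therefore, $c^2(\Delta t)^2=\lambda'(\tau)\ell_U^2$ and $(\dx)^2=(\lambda-\tau\lambda')\ell_U^2$.

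Let $\mathbf K,\mathbf E$ be the complete elliptic integrals of modulus $k$, where $k^2=\tau/(1+\tau)$. Then $\lambda+1=\pi^2/[4(1-k^2)\mathbf K^2]$, and differentiation gives
\begin{equation}
\frac{c^2(\Delta t)^2}{\ell_U^2}=\frac{\pi^2(\mathbf K-\mathbf E)}{4k^2\,\mathbf K^3},\qquad
\frac{(\dx)^2}{\ell_U^2}=\frac{\pi^2\,\mathbf E}{4(1-k^2)\,\mathbf K^3}-1,\qquad 0<k<1 .
\label{curve}
\end{equation}
By (\ref{agm}), no state can lower one of these two numbers without raising the other. Along this curve $c\,\Delta t$ takes every value in $(0,\ell_U/\sqrt2)$. At the end $k\to0$ one finds that an event which is sharp in space has $c\,\Delta t\ge\ell_U/\sqrt2$, with equality in $\Omega$.

\item \textit{The price of a sharp time} \textemdash~
As $k\to1$, $\mathbf E\to1$ and $1-k^2\sim16e^{-2\mathbf K}$. The first of Eqs.~(\ref{curve}) gives $\mathbf K=\pi\ell_U/(2c\Delta t)-\frac12+o(1)$. The second then shows that the least spatial extent at a given $\Delta t$ is
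\begin{equation}
(\dx)^2_{\min}\sim\frac{\ell_U^2}{8\pi e}\Big(\frac{c\,\Delta t}{\ell_U}\Big)^{3}\exp\Big(\frac{\pi\ell_U}{c\,\Delta t}\Big),\qquad\Delta t\to0 .
\end{equation}
This is far stronger than any bound of the form $\Delta x\,\Delta t\ge\text{constant}$. Even a spatial extent of $10^{61}\ell_U$, the Hubble length in Planck units, allows $c\,\Delta t$ to fall only to about $10^{-2}\ell_U$.

\item \textit{Snyder's spacetime} \textemdash~
On the one-sheeted hyperboloid used in the proof of (ii), the $X_\mu$ are Snyder's operators. So Eqs.~(\ref{headline}) and (\ref{curve}) also give the optimal localization in his model, when no condition is placed on the energy.

\item \textit{Dependence on spin} \textemdash~
Let $s$ be the least total angular momentum that occurs in a representation. Then every state obeys $(\dx)^2\ge s\,\ell_U^2$. To see this, rotate the state so that $\langle X_1\rangle=\langle X_2\rangle=0$. The operators $M_{15},M_{25},M_{12}$ span an $su(2)$ which is conjugate, within $\Spin(4)$, to the algebra of spatial rotations. Its spins are thus $j\ge s$, and $M_{15}^2+M_{25}^2$ has eigenvalues $j(j+1)-m^2\ge s$. In particular a fermion has $(\dx)^2\ge\ell_U^2/2$, even when $\langle\mathbf J\rangle=0$.

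\item \textit{Momenta} \textemdash~
For finite $\ell_C$, exchanging $\mathsf x$ and $\mathsf p$ gives Theorem~\ref{main} for the $P_\mu$, with $\hbar/\ell_C$ in place of $\ell_U$.

\item \textit{Open questions} \textemdash~
I have not classified all the states that attain equality, nor found the exact infimum in each separate representation. The theorem is also kinematical. Further conditions on states, such as positive energy or $\langle\F\rangle\approx1$, leave (\ref{agm}) valid but may raise the optimal constant.

\end{enumerate}

\section{Impact of \SPHA\ on the zero point energy}

\head{A remark on the resummed formula}
Starting from the expansion of Vilela Mendes \cite{VM00} for a one-dimensional oscillator at $\beta=0$, Ref.~\cite{AK} proposed
\[
E_0=\frac{\hbar\omega}{2}\Big(1-\frac{\zeta^2}{1-\zeta^2}\Big),\qquad\zeta^2\propto\omega .
\]
This vanishes at $\zeta^2=\frac12$. The suggestion that the lightest particles dominate the vacuum energy was made conditional on that behavior surviving an exact treatment.

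For the oscillator it does not survive. In any representation and for any $\beta$, the expectation value of $P^2/2m+m\omega^2X^2/2$ in a fixed state is non-decreasing in $\omega$. So is its infimum over states. Once positive, the zero point energy cannot return to zero.

\subsection{Zero point energy with the \SPHA: An exact result}

Consider the isotropic oscillator
\[
H=\sum_{i=1}^3\Big(\frac{P_i^2}{2m}+\frac{m\omega^2}{2}X_i^2\Big),\qquad m,\omega>0 .
\]
Let $|\beta|>\beta_c$. For $\ell_U$ at the Planck scale and $\ell_C$ at the Hubble scale, this asks only that $|\beta|$ exceed about $10^{-61}$. Define energies $a>b>0$ by
\begin{equation}
a-b=\frac{\hbar^2}{2m\ell_C^2}+\frac{m\omega^2\ell_U^2}{2},\qquad
ab=\frac{\hbar^2\omega^2}{4}\,(\beta^2-\beta_c^2).
\label{ab}
\end{equation}

\begin{theorem}\label{zpe}
For $|\beta|>\beta_c$, in every admissible representation,
\begin{equation}
H\ \ge\ E_*=\agm\big(\sqrt a,\sqrt{a+b}\,\big)^2-a+b .
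\end{equation}
In the ladder representation $E_*$ is an eigenvalue of $H$.
\end{theorem}

\begin{proof}
Put $v_1=\hbar\,\mathsf p/\sqrt{2m}$ and $v_2=\omega\sqrt{m/2}\;\mathsf x$. Then $H=\sum_i(M_{iv_1}^2+M_{iv_2}^2)$, and this is unchanged by an orthogonal mixing of $v_1$ and $v_2$. The matrix
\[
-\eta(v_j,v_l)=\begin{pmatrix}\hbar^2/(2m\ell_C^2)&\beta\hbar\omega/2\\ \beta\hbar\omega/2&m\omega^2\ell_U^2/2\end{pmatrix}
\]
has eigenvalues $a$ and $-b$, by Eqs.~(\ref{ab}). Diagonalizing it gives a new orthonormal pair in the plane of $\mathsf x$ and $\mathsf p$. I again call it $e_5$ (spacelike) and $e_4$ (timelike), and choose the signs so that it is a boost of the old pair. Then
\[
H=a\sum_iM_{i5}^2+b\sum_iM_{i4}^2 .
\]
From here on $N$, $T$ and $\Omega$ refer to the new frame.

Boosts in the plane of $e_4,e_5$ preserve the smooth vectors of $\mathcal S$. Conjugating Eq.~(\ref{cas}) by such a boost gives, on those vectors,
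\[
\sum_i(M_{i5}\cosh\theta+M_{i4}\sinh\theta)^2=(N\cosh\theta+T\sinh\theta)^2-\cosh^2\theta+\sinh^2\theta .
\]
The functions $\cosh^2\theta$, $\cosh\theta\sinh\theta$ and $\sinh^2\theta$ are linearly independent. Comparing the coefficients of the last one gives $\sum_iM_{i4}^2=T^2+1$. As an identity of forms, this extends by continuity to the domain of $N$ in $\mathcal S$. Thus
\[
H=a\Big(N^2-1+\frac ba\,T^2\Big)+b\qquad\text{on }\mathcal S .
\]
By Lemma~\ref{spectrum} its lowest eigenvalue there is $a\lambda(b/a)+b=E_*$.

The six generators in $H$ belong to the de Sitter group $D'$ that acts on $e_4,e_1,e_2,e_3,e_5$. In the new frame, $D'$ is conjugate to $D$ by a rotation in the plane of $e_0,e_4$, which changes $\Omega$ only by a phase. So Eq.~(\ref{phi}) and Lemma~\ref{decay} hold for $D'$. Lemma~\ref{compare}, with $y_j=0$ and $\theta\to1$, gives $H\ge E_*$.
\end{proof}

By Eq.~(\ref{lambda}), $b<E_*\le\frac32b$. As $\omega\to\infty$ one has $b/a\to0$, and Eqs.~(\ref{ab}) give
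\begin{equation}
E_*\ \longrightarrow\ \frac{3\hbar^2(\beta^2-\beta_c^2)}{4m\ell_U^2}.
\end{equation}
In the ladder representation the zero point energy thus rises to a finite plateau, and no admissible representation gives a lower value at any frequency. The \SPHA\ can stop the linear growth of this energy with frequency, but it cannot remove the contribution of the high frequencies. These statements concern one oscillator. The vacuum energy of a field requires a field theory based on the \SPHA, and I make no claim about the cosmological constant itself.

\section{To sum up}

The minimal extent of events proposed in Ref.~\cite{AK} exists in every admissible representation of the \SPHA. It is present for scalars, and for the states in which the bounds (\ref{old}) are empty. Outside one family of scalar representations it obeys the single relation (\ref{agm}), which is independent of $\ell_C$ and $\beta$ and cannot be improved for any of their values. Equations~(\ref{curve}) give the exact trade-off between extent in space and extent in time. For $|\beta|>\ell_U/\ell_C$, the same arithmetic-geometric mean fixes the least possible zero point energy of the isotropic oscillator, which is positive and saturates at high frequency.

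\end{document}
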